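\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\per}{per}

\begin{document}

\begin{center}
{\Large\textbf{Cutoff for the simple exclusion process\\[3pt] driven by restricted permutations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Random restricted permutations define an exclusion process in which all the particles on a graph are updated at once. Its approach to stationarity has been studied by simulation, which suggested an algebraic relaxation with a graph-dependent exponent between $1$ and $2$. We determine its mixing time on even tori of every dimension and on all graphs of bounded degree and linear diameter, among them the Bollob\'as--Chung graphs with a bounded number of matches. For $k\le n/2$ particles on $n$ vertices the mixing time is $(\log k)/(2\gamma)+O(1/\gamma)$, where $\gamma$ is the one-particle spectral gap. The same formula holds with $k=n$ for $n$ labelled particles. We also show that the late-time exponent of the empirical occupancies is exactly $1$ on every connected graph.

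\medskip
\noindent\textbf{Keywords}: Restricted permutation $\cdot$ exclusion process $\cdot$ cutoff $\cdot$ relative entropy $\cdot$ reflection positivity
\end{abstract}

\section{Introduction}

Synchronous exclusion dynamics arise when the agents of a system share a clock, as in cellular automata for traffic or in slotted communication networks. Mendon\c{c}a \cite{men} defined such a dynamics on an arbitrary graph $G$, called DTSEP($G$). Each step applies a uniformly random permutation that sends every vertex to itself or to a neighbour. He simulated the process on Bollob\'as--Chung graphs with $64$ vertices and reported that the empirical occupancies converge like $t^{-\alpha}$, with $1<\alpha\lesssim2$ depending on the graph. We know of no rigorous estimate of its mixing time.

Much more is known in continuous time, where transpositions occur one at a time. The spectral gap is that of one particle \cite{clr}. Wilson \cite{wilson} obtained sharp lower bounds on mixing times, and Lacoin proved cutoff on the path \cite{lac1} and, for unlabelled particles, on the cycle \cite{lac2}. Cutoff for unlabelled particles on higher-dimensional tori was recently proved by Chen \cite{chen}, with the limit profile, and by Hermon, Kozma and Salez \cite{hks}, for a wider class of graphs; see \cite{heat} for arbitrary densities. Defant \cite{defant} treated labelled particles on the cycle, with a window $O(n^2\log\log n)$. Other update rules have also been studied, such as systematic scans of a path \cite{nn} and permutations of one hyperedge at a time \cite{cp}.

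These results do not cover DTSEP($G$). One of its steps moves a positive fraction of the particles in a correlated way, along cycles that need not be short. Its transition operator is not a weighted sum of transpositions, so the octopus inequality behind \cite{clr,hks} does not apply to it.

In this paper we locate the mixing time of DTSEP($G$) to within a constant multiple of the one-particle relaxation time. We show that a restricted permutation contains many independent swaps, that its cycles carry no appreciable large-scale current, and that the swaps produce entropy at the diffusive rate on every scale. We then compute the exponent $\alpha$. Open problems are collected in the last section.

\section{Basic setup}

Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and degrees at most $\Delta$. Let $A$ be its adjacency matrix with ones added on the diagonal, and let
\[
\mathscr S_n(A)=\{\sigma\in\mathscr S_n: a_{x\sigma(x)}=1\text{ for all }x\}.
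\]
Let $\sigma,\sigma_1,\sigma_2,\dots$ be independent and uniform in $\mathscr S_n(A)$. A state is a colouring of $V$, and it evolves by
\[
X^{t+1}=X^t\circ\sigma_{t+1}^{-1}.
\]
With two colours, particles and holes, this is the process in Eq.~(4) of \cite{men}. By symmetry we take the number of particles to satisfy $1\le k\le n/2$. With $n$ distinct colours we obtain the \emph{labelled} process, for which we put $k=n$.

The set $\mathscr S_n(A)$ contains the identity and all edge transpositions. Hence $X^t$ converges to the uniform law on the rearrangements of $X^0$. We write $\tmix(\varepsilon)$ for the first time at which the total variation distance to this law is at most $\varepsilon$ from every initial state.

A single particle has transition matrix $P_{xy}=\PP(\sigma(x)=y)$. It is symmetric, because $\sigma^{-1}$ has the law of $\sigma$. Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$ be its eigenvalues, and put $\lambda=\lambda_2$ and $\gamma=1-\lambda$. We consider two families of graphs:
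\begin{itemize}
\item \emph{Tori}: $G=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L$ even.
\item \emph{Long graphs}: $G$ has diameter at least $\delta n$, for a fixed $\delta>0$. Here we put $d=1$ and $L=n$.
\end{itemize}
In both cases $n=L^d$. Positive constants $c,C$ depend only on $d$, or on $\Delta$ and $\delta$, and may change from line to line.

\begin{theorem}\label{main}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$, depending otherwise only on $d$ or on $(\Delta,\delta)$, such that on tori and on long graphs
\[
\Big|\,\tmix(\varepsilon)-\frac{\log k}{2\gamma}\,\Big|\le\frac{C_\varepsilon}{\gamma}.
\]
This holds for every $1\le k\le n/2$ and for the labelled process. In particular, there is cutoff with window $O(1/\gamma)=O(L^2)$ whenever $k\to\infty$.
\end{theorem}

In the proof we may assume that $n$ is large, since finitely many graphs can be absorbed in $C_\varepsilon$. Norms and inner products on $V$ refer to counting measure, and
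\[
\cE(v)=\sum_{\{x,y\}\in E}|v(x)-v(y)|^2 .
\]

\section{A representation by independent switches}\label{switches}

We first show that $\sigma$ has many fixed points. The proof superposes two perfect matchings, a device familiar from approximate counting \cite{krs}.

\begin{lemma}\label{fixed}
Let $p=1/(8(\Delta+1)^2)$, and let $S,U\subset V$ be at distance at least $2$, with $U$ possibly empty. Given which vertices of $U$ are fixed by $\sigma$, all the vertices of $S$ are fixed with probability at least $p^{|S|}$.
\end{lemma}

\begin{proof}
Condition in addition on some vertices of $S$ being fixed, and let $x$ be another vertex of $S$. It suffices to show that the conditional probability $q$ of $\sigma(x)=x$ is at least $p$.

The conditional law is uniform on the permutations allowed by a symmetric matrix $B$. This matrix is obtained from $A$ by deleting the known fixed points and putting a zero on the diagonal at each vertex known to move. Its diagonal entries at $x$ and at the remaining neighbours of $x$ equal $1$. Under this law some $y$ has $\PP(\sigma(x)=y)\ge1/(\Delta+1)$, and we may assume $y\ne x$.

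A nonnegative integer matrix $N$ with all row and column sums $2$ describes a $2$-regular bipartite multigraph. It is the sum of exactly $2^{\ell(N)}$ ordered pairs of permutation matrices, where $\ell(N)$ counts the components that are not double edges. Suppose that $N$ is supported in $B$ and $N_{xy},N_{yx}\ge1$. Subtract $1$ from these two entries and add $1$ to $N_{xx}$ and $N_{yy}$. The resulting map $N\mapsto N'$ is injective, preserves the row and column sums, and keeps the support in $B$. It alters at most two components, so $\ell(N')\ge\ell(N)-2$. For independent samples $\sigma,\sigma'$ it follows that
\[
(\Delta+1)^{-2}\le\PP(\sigma(x)=y,\ \sigma'(y)=x)\le4\,\PP(\sigma(x)=x\text{ or }\sigma'(x)=x)\le8q,
\]
where the first inequality uses the symmetry of $B$.
\end{proof}

By Vizing's theorem, $E$ splits into $\Delta+1$ matchings. Choose one of them, $M$, uniformly and independently of $\sigma$. Let $F$ be the set of edges $\{x,y\}\in M$ with $\sigma(\{x,y\})=\{x,y\}$. We call these edges \emph{switches}. Let $\tau$ fix their endpoints and agree with $\sigma$ elsewhere. Given $(M,F,\tau)$, we have $\sigma=\tau\xi$, where $\xi$ transposes each switch independently with probability $1/2$. By Lemma~\ref{fixed},
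\begin{equation}\label{a}
\PP(e\in F)\ge a:=\frac{p^2}{\Delta+1}\qquad\text{for all }e\in E.
\end{equation}
In particular $P_{xy}\ge a/2$ on edges, so
\begin{equation}\label{forms}
\tfrac a2\,\cE(v)\le\langle v,v-Pv\rangle\le\cE(v),\qquad cL^{-2}\le\gamma\le CL^{-2}.
\end{equation}
On tori the bounds on $\gamma$ follow from Fourier analysis. On long graphs the lower bound follows from $\|v\|_\infty^2\le n\cE(v)$ for mean-zero $v$. For the upper bound, test with the distance from one end of a diameter: after centring it has $\|v\|^2\ge cn^3$ and $\cE(v)\le Cn$.

Make this decomposition independently at each step, and call $\omega=(M_t,F_t,\tau_t)_{t\ge1}$ the \emph{environment}. Let $\eta^t$ be the indicator of one colour. Until the end of Section~\ref{profile}, $k$ denotes the number of vertices of that colour. Put
\[
\rho=k/n,\qquad u^t=\EE[\eta^t\mid\omega],\qquad v^t=u^t-\rho .
\]
The profile $u^t$ is a Markov chain, akin to the averaging process \cite{al}: a step averages it across each switch and then transports it by $\tau$. Averaging across $\{x,y\}$ lowers $\|u\|^2$ by $(u(x)-u(y))^2/2$. Hence
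\begin{equation}\label{diss}
\EE\big[\|u^{t+1}\|^2\mid u^t\big]\le\|u^t\|^2-\tfrac a2\,\cE(u^t),
\end{equation}
and the same holds for $v^t$.

Given $\omega$, the dynamics preserves pairwise negative correlation, as the continuous-time process does \cite{liggett}. Indeed, a switch $\{x,y\}$ averages the covariances of $\eta(x)$ and $\eta(y)$ with any third site. It also preserves $\eta(x)\eta(y)$ and cannot decrease $u(x)u(y)$. So if the coordinates of $\eta^0$ have nonpositive pairwise covariances, for instance if $\eta^0$ is deterministic, then
\begin{equation}\label{negcor}
\Var\big(\langle f,\eta^t\rangle\mid\omega\big)\le\sum_xf(x)^2u^t(x)\qquad\text{for all }f\ge0.
\end{equation}

\section{Relaxation of the density profile}\label{profile}

The mean of $v^t$ is $P^tv^0$. Its norm could decay more slowly than its mean if the cycles of $\sigma$ moved large regions coherently. The next lemma rules this out. Let $\Pi$ be the orthogonal projection onto the eigenvectors of $P$ with eigenvalue in $[1-8\gamma/a,1)$.

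\begin{lemma}\label{current}
Unit vectors $\phi$ in the range of $\Pi$ satisfy $\|\phi\|_\infty\le Cn^{-1/2}$. For every $v\in\mathbb R^V$,
\[
\EE\|\Pi(v\circ\sigma-v)\|^2\le\frac{C}{\log^2n}\,\cE(v).
\]
\end{lemma}

\begin{proof}[Proof for long graphs]
Put $\psi=\sqrt n\,\phi$. By \eqref{forms}, $\cE(\psi)\le C/n$. Thus there is a constant $b$ such that the absolute differences of $\psi$ across edges are each at most $b/\sqrt n$ and sum to at most $b$. Since $\psi$ has mean zero, $|\psi|\le b$. This proves the first claim. It also gives $\Pi_{xx}\le b^2/n$, so $\Pi$ has bounded rank and it suffices to estimate $\EE\langle\phi,v\circ\sigma-v\rangle^2$.

For $s\in\mathbb R$, let $S_s$ be the set of endpoints of the edges $\{x,y\}$ with $\psi(x)\le s<\psi(y)$. Then $\int|S_s|\,ds\le2b$. Cover $[-b,b]$ by $O(\log n)$ consecutive half-open intervals of length
\[
w=16b\log(1/p)/\log n .
\]
In each interval, the levels with $|S_s|\le4b/w$ have measure at least $w/2$. Among them we can choose at least $cw\sqrt n$ levels that are more than $3b/\sqrt n$ apart. The corresponding sets $S_s$ are at mutual distance at least $2$. By Lemma~\ref{fixed}, each is pointwise fixed with probability at least $p^{4b/w}=n^{-1/4}$, whichever vertices of the other sets are fixed.

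Hence, outside an event of probability $C\log n\,\exp(-cn^{1/4}/\log n)$, every interval contains a level that no cycle of $\sigma$ crosses. In that case the largest oscillation $Z$ of $\psi$ on a cycle is at most $2w$. Since always $Z\le2b$, we get $\EE Z^2\le C/\log^2n$.

The function $v\circ\sigma-v$ sums to zero on each cycle. We may therefore subtract a constant from $\phi$ on each cycle, and Cauchy--Schwarz gives
\[
\langle\phi,v\circ\sigma-v\rangle^2\le Z^2\|v\circ\sigma-v\|^2\le2Z^2\cE(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof for tori]
We use reflection positivity, which Taggi \cite{taggi} applied to lattice permutations. Define the current in direction $l$ by
\[
J_l(x)=\mathbf 1\{\sigma(x)=x+e_l\}-\mathbf 1\{\sigma(x+e_l)=x\},\qquad J_l(U)=\sum_{x\in U}J_l(x).
\]
Fix $j\ne l$. Let $\vartheta$ be the reflection $x_j\mapsto1-x_j$, and let $V_+=\{1\le x_j\le L/2\}$. Condition on the sets
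\[
S=\{x\in V_+:\sigma(x)=\vartheta x\},\qquad T=\{x\in V_+:\sigma(\vartheta x)=x\},
\]
which record all moves between the two halves. The parts $\sigma_+,\sigma_-$ of $\sigma$ inside the halves are then independent. Both $\sigma_+$ and $\vartheta\sigma_-^{-1}\vartheta$ are uniform restricted bijections from $V_+\setminus S$ to $V_+\setminus T$. Inversion reverses currents, so for $U\subset V_+$,
\[
\EE[J_l(U)J_l(\vartheta U)]=-\EE\big[\EE(J_l(U)\mid S,T)^2\big]\le0 .
\]
Let $U_r$ be a segment of $r$ sites in direction $j$. By translation invariance, $\EE J_l(U_{2r})^2\le2\,\EE J_l(U_r)^2$ for $r\le L/2$. Therefore
\begin{equation}\label{rp}
\EE J_l(U_r)^2\le r\qquad\text{when $r\le L$ is a power of $2$.}
\end{equation}

The eigenvectors of $P$ are the plane waves $\phi_q(x)=n^{-1/2}e^{iq\cdot x}$, with $q\in\frac{2\pi}L\mathbb Z^d\cap(-\pi,\pi]^d$. The range of $\Pi$ is spanned by boundedly many $\phi_s$, all with $|s|\le C/L$. This gives the first claim. Fix such an $s$, put $Q=(\log n)/L$, and let $|q|\le Q$. Expanding to first order on each edge,
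\[
\langle\phi_s,\phi_q\circ\sigma-\phi_q\rangle=\frac in\sum_{l=1}^dq_l\sum_xe^{i(q-s)\cdot x}J_l(x)+O(|q|Q).
\]
Replace $J_l(x)$ by its average over a transverse segment of $r$ sites starting at $x$. This changes the right side by $O(|q|rQ)$. With $r$ of order $\sqrt L$, \eqref{rp} shows that the left side has $L^2(\PP)$ norm at most $C|q|L^{-1/4}$.

Write $v=\sum_q\hat v_q\phi_q=v_{\rm lo}+v_{\rm hi}$, splitting at $|q|=Q$, and recall that $\cE(v)\ge c\sum_q|q|^2|\hat v_q|^2$. There are $O(\log^dn)$ modes in $v_{\rm lo}$, so
\[
\EE|\langle\phi_s,v_{\rm lo}\circ\sigma-v_{\rm lo}\rangle|^2\le CL^{-1/2}(\log n)^d\,\cE(v).
\]
For the other part we have, deterministically,
\[
|\langle\phi_s,v_{\rm hi}\circ\sigma-v_{\rm hi}\rangle|^2=|\langle\phi_s\circ\sigma^{-1}-\phi_s,v_{\rm hi}\rangle|^2\le|s|^2\|v_{\rm hi}\|^2\le\frac{C\,\cE(v)}{\log^2n}.\qedhere
\]
\end{proof}

We shall use the following fact several times. It follows by induction from $1-2\gamma\le\lambda^2$. For $b,b'\ge0$ and $\gamma\le1/4$,
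\begin{equation}\label{rec}
z_{t+1}\le(1-4\gamma)z_t+4\gamma(b+b'\lambda^{2t})\quad\Longrightarrow\quad z_t\le(1-4\gamma)^tz_0+b+2b'\lambda^{2t}.
\end{equation}

\begin{proposition}\label{relax}
Uniformly in the initial profile and in $0\le t\le(\log n)/\gamma$, as $n\to\infty$,
\begin{equation}\label{decay}
\EE\|\Pi v^t\|^2\le(1+o(1))\lambda^{2t}\|v^0\|^2,\qquad\EE\|v^t\|^2\le C\lambda^{2t}\|v^0\|^2 .
\end{equation}
Moreover, if $t_0$ is a sufficiently large constant multiple of $L^2$, then for the same $t$,
\begin{equation}\label{smooth}
\EE\|v^{t_0+t}\|^2\le C\rho k\lambda^{2t}.
\end{equation}
\end{proposition}

\begin{proof}
Put $y_t=\EE\|\Pi v^t\|^2$, $z_t=\EE\|v^t\|^2$ and $g_t=\frac a2\EE\,\cE(v^t)$. By \eqref{diss}, \eqref{forms} and the definition of $\Pi$,
\[
z_{t+1}\le z_t-g_t,\qquad g_t\ge4\gamma(z_t-y_t).
\]
Given $v^t$, the vector $\Pi v^{t+1}$ has mean $P\Pi v^t$. Its variance is at most its mean square distance from $\Pi v^t$. Since $v^{t+1}$ is a conditional expectation of $v^t\circ\sigma_{t+1}^{-1}$, Jensen's inequality and Lemma~\ref{current} give
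\[
y_{t+1}\le\lambda^2y_t+\tfrac12\zeta g_t,\qquad\zeta=C/\log^2n .
\]
Combining the three inequalities,
\[
y_{t+1}+\zeta z_{t+1}\le(\lambda^2+2\zeta\gamma)y_t+\zeta(1-2\gamma)z_t\le(\lambda^2+2\zeta\gamma)(y_t+\zeta z_t).
\]
As $\zeta\gamma t\to0$, this proves the first bound in \eqref{decay}. The second follows from $z_{t+1}\le(1-4\gamma)z_t+4\gamma y_t$ and \eqref{rec}.

For \eqref{smooth} we use a standard Nash argument \cite{nash}. If $u\ge0$ has sum $k$ and $1\le r\le L$ is an integer, then
\begin{equation}\label{nash}
\|u\|^2\le Cr^2\cE(u)+Ck^2r^{-d}.
\end{equation}
On tori this holds because there are at most $Cnr^{-d}$ modes with $|q|\le1/r$, each with $|\hat u_q|^2\le k^2/n$. On long graphs every vertex lies in a connected set of size $r$, so $\|u\|_\infty\le k/r+\sqrt{r\cE(u)}$, and we use $\|u\|^2\le k\|u\|_\infty$.

By \eqref{diss} and \eqref{nash}, a run of $Cr^2$ steps takes $z=\EE\|u\|^2$ to at most $2^{-d-1}z+Ck^2r^{-d}$. Start from $z\le k$ and make these runs for $r=2,4,8,\dots$ up to $L$. By induction $z\le Ck^2r^{-d}$ after each run. Thus $\EE\|v^{t_0}\|^2\le Ck^2/n$, and we apply \eqref{decay} from time $t_0$.
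\end{proof}

\section{Entropy production}

Let $D_t$ be the relative entropy of the law of $X^t$ with respect to equilibrium, for any number of colours. We bound $D_t-D_{t+1}$ from below by revealing the sites one at a time. This builds on Morris's entropy method for shuffles with collisions \cite{morris} and on the martingale method of Lu and Yau \cite{luyau}. The separation of fine and coarse scales is in the spirit of \cite{govw}.

The argument needs paths that avoid the sites already revealed. For a totally ordered set $B\subset V$, write $B_x=\{y\in B:y\ge x\}$. A \emph{routing of range $R$} consists of an integer $N$ with $2^N\le CR$, of sets
\[
\{x\}=U_0(x)\subset U_1(x)\subset\dots\subset U_N(x)\subset B_x,\qquad|U_{j+1}(x)|\le C|U_j(x)|,
\]
for each $x\in B$, and of paths inside $B_x$ from $x$ to each $y\in U_j(x)$, of length at most $C2^j$. We require that for every edge $e$ and every $j$,
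\begin{equation}\label{load}
\sum_{x\in B}\frac{\#\{y\in U_j(x):\text{the path from $x$ to $y$ uses }e\}}{|U_j(x)|}\le C2^j .
\end{equation}

\begin{lemma}\label{routing}
Let $1\le m\le L$ be an integer.

(a) $V$ has a partition $\mathcal P_m$ into blocks of size at least $cn/m^d$, each with an order and a routing of range $L/m$ in which $U_N(x)=B_x$. We may take $\mathcal P_1=\{V\}$.

(b) $V$ has an order and a routing of range $L/m$ in which, for each $x$, either $U_N(x)=V_x$ or $|U_N(x)|\ge cn/m^d$.
\end{lemma}

\begin{proof}[Proof for long graphs]
Let $B$ be connected. Walk around a spanning tree of $B$, traversing each edge twice, and order the vertices by their last visits. Let $U_j(x)$ consist of $x$ and the vertices seen in the $2^j-1$ steps after its last visit, stopping if the walk ends. Route along the walk. Since $s$ steps see between $s/2+1$ and $s+1$ vertices, consecutive sizes have ratio at most $4$. Each edge is used by at most $2^{j+1}$ vertices $x$, which gives \eqref{load}. Once the walk has ended, $U_j(x)=B_x$.

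For (b), take $B=V$ and the least $N$ with $2^N\ge n/m$. For (a), note that a tree with $s\ge2$ vertices splits into two subtrees of size at least $s/(2\Delta)$: detach the largest branch at a centroid. Split a spanning tree of $G$ in this way until every piece has at most $n/m$ vertices, and take the least $N$ with $2^N\ge2n/m$.
\end{proof}

\begin{proof}[Proof for tori]
Let $B$ be a box with the lexicographic order. Put $r=2^j$ and $U_j(x)=\{y\in B_x:|y-x|_\infty<r\}$, with distances measured inside the box. Divide $U_j(x)\setminus\{x\}$ into classes according to the first coordinate $i$ in which $y$ differs from $x$. Each class is a product of intervals. For $r\ge2$ their lengths at most triple when $r$ doubles, and $|U_1(x)|\le3^d$. So $|U_{j+1}(x)|\le3^d|U_j(x)|$.

To reach $y$ in class $i$, step to $x+e_i$, adjust coordinates $i+1,\dots,d$ in turn, and finally adjust coordinate $i$. This path lies in $B_x$ and has length at most $dr$.

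It suffices to check \eqref{load} with $y$ uniform in class $i$, summing over the $x$ for which this class is nonempty. The coordinates of $y$ are then independent. For $l>i$ and any $z$ we have $\sum_{x_l}\PP(y_l=z)\le2$. Indeed, if the box has side $s$ in direction $l$, there are at most $\min(2r,s)$ nonzero terms, each at most $1/\min(r,s)$. An edge used as the first step determines $x$. An edge used while adjusting coordinate $l$ leaves at most $2r$ choices for $x_l$. For each other coordinate $l'$ it determines either $x_{l'}$, or $y_{l'}$ with $l'>i$. The sum is therefore at most $Cr$.

For (a), cut the torus into $m^d$ boxes with sides $\lfloor L/m\rfloor$ or $\lceil L/m\rceil$. For (b), list these boxes as $B^1,B^2,\dots$ so that consecutive ones share a face, and order $V$ box by box. For $x\in B^s$ use the order, sets and paths of the box $B^s\cup B^{s+1}$, with first coordinate increasing from $B^s$ to $B^{s+1}$. These paths lie in $V_x$ whatever order is chosen inside $B^{s+1}$, and we can choose $2^N\le CL/m$ so that $U_N(x)\supset B^{s+1}$. Treat the last box by itself. Each edge lies in at most two of the boxes used, so \eqref{load} persists.
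\end{proof}

For probability vectors, write $K(\mu\mid\nu)$ for the relative entropy and $h(\mu,\nu)=\sum_i(\sqrt{\mu_i}-\sqrt{\nu_i})^2$. We use the standard facts that $h$ is jointly convex, $\sqrt h$ is a metric, and $h\le K$. The next lemma reverses the last inequality with a constant that does not depend on the number or the rarity of the colours.

\begin{lemma}\label{scales}
Let $\nu^0,\dots,\nu^N$ be probability vectors with $\nu^j\le R\,\nu^{j+1}$ coordinatewise, where $R\ge2$. Then
\[
K(\nu^0\mid\nu^N)\le C\log R\,\sum_{j=1}^Nh(\nu^0,\nu^j).
\]
\end{lemma}

\begin{proof}
Fix a coordinate and let $s_j$ be its value in $\nu^j$. We may assume $s_N>0$. The left side is the sum over coordinates of $s_0\log(s_0/s_N)-s_0+s_N$. If $s_0\le16s_N$, this term is at most $C(\sqrt{s_0}-\sqrt{s_N})^2$. Otherwise it is at most $s_0\log(s_0/s_N)$. In that case $s_{N-i}\le R^is_N$ shows that at least $\log(s_0/s_N)/(2\log R)$ indices $j\ge1$ have $s_j\le s_0/4$. Each of them has $(\sqrt{s_0}-\sqrt{s_j})^2\ge s_0/4$.
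\end{proof}

Let $X[U]$ be the empirical distribution of the colours in $U$. The \emph{contents} of a partition are the $X[B]$ for its blocks $B$. Let $D_t^{(m)}$ be the relative entropy of the contents of $\mathcal P_m$ at time $t$ with respect to their equilibrium law. With the constant $c$ of Lemma~\ref{routing}, put
\[
\Psi_t=\max_{|U|\ge cn/m^d}|U|\;\EE\,h\big(X^t[U],X^t[V]\big).
\]

\begin{proposition}\label{entropy}
For any initial law and any integer $1\le m\le L$,
\begin{align}
D_t&\le C(L/m)^2(D_t-D_{t+1})+D_t^{(m)},\label{enta}\\
D_t&\le C\log(2m)\big[(L/m)^2(D_t-D_{t+1})+m^d\Psi_t\big].\label{entb}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{enta} use the blocks of Lemma~\ref{routing}(a), ordered one after another. For \eqref{entb} use the single block $V$, with the order of Lemma~\ref{routing}(b). Write $X=X^t$. Let $\cG_x$ be generated by the contents and by $(X(z))_{z<x}$, and let $\mu_y^x$ be the law of $X(y)$ given $\cG_x$. For an edge $e=\{x,y\}$ inside a block, with $x<y$, put
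\[
h_e=\EE\,h(\mu^x_x,\mu^x_y).
\]
Sums over $e$ below run over such edges.

\emph{Gain in one step.} We claim that
\begin{equation}\label{gain}
D_t-D_{t+1}\ge\frac a4\sum_eh_e .
\end{equation}
In terms of Shannon entropy the left side is $H(X^{t+1})-H(X)$. Condition on $(M,F,\tau)$ and on the coins of the switches that join different blocks. This can only lower $H(X^{t+1})$ on average. Now $X^{t+1}$ is a fixed rearrangement of $Y$, the colouring obtained from $X$ by the remaining coins $\xi=(\xi_e)$. Order their switches by the smaller endpoint. Writing $I$ for mutual information, independence of the coins gives
\[
H(Y)-H(X)=I(\xi;Y)=\sum_{e\in F}I(\xi_e;Y,\xi_{<e}).
\]
For $e=\{x,y\}$ with $x<y$, the pair $(Y,\xi_{<e})$ determines the contents and every $X(z)$ with $z<x$. Hence, with $\bar\mu=(\mu^x_x+\mu^x_y)/2$, the term of $e$ is at least
\[
I(\xi_e;Y(x)\mid\cG_x)=\tfrac12\EE\big[K(\mu^x_x\mid\bar\mu)+K(\mu^x_y\mid\bar\mu)\big]\ge\tfrac14h_e .
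\]
Averaging over $F$ and using \eqref{a} proves \eqref{gain}.

\emph{Comparison along paths.} Let $\nu_x^j$ be the average of $\mu^x_y$ over $y\in U_j(x)$. If $e=\{z,z'\}$ with $x\le z<z'$, then $\cG_x\subset\cG_z$, and Jensen's inequality gives $\EE\,h(\mu^x_z,\mu^x_{z'})\le h_e$. This applies to every edge of a path inside $B_x$. By the triangle inequality for $\sqrt h$ and Cauchy--Schwarz,
\[
\EE\,h(\mu_x^x,\mu_y^x)\le C2^j\sum_{e\text{ on the path}}h_e\qquad\text{for }y\in U_j(x).
\]
Convexity, \eqref{load} and \eqref{gain} now yield
\begin{equation}\label{paths}
\sum_x\sum_{j=1}^N\EE\,h(\nu^0_x,\nu^j_x)\le C\sum_{j=1}^N4^j\sum_eh_e\le C(L/m)^2(D_t-D_{t+1}).
\end{equation}

\emph{Chain rule.} Let $B$ be the block of $x$. The vector $X[B_x]$ is $\cG_x$-measurable, so it equals the average of $\mu^x_y$ over $y\in B_x$. It is also the equilibrium law of $X(x)$ given $\cG_x$. Thus $D_t$ is the relative entropy of the contents plus
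\[
\sum_x\EE\,K\big(\nu^0_x\mid X[B_x]\big).
\]
In case (a) we have $X[B_x]=\nu^N_x$ and $\nu^j_x\le C\nu^{j+1}_x$. Lemma~\ref{scales} and \eqref{paths} give \eqref{enta}.

In case (b) the contents are deterministic. Append $\nu^{N+1}_x=X[V_x]$ and apply Lemma~\ref{scales} with $R=Cm^d$. The additional term satisfies
\[
h(\nu^0_x,\nu^{N+1}_x)\le2h(\nu^0_x,\nu^N_x)+2h(\nu^N_x,\nu^{N+1}_x).
\]
The last distance vanishes if $U_N(x)=V_x$. Otherwise both sets have size at least $cn/m^d$, and Jensen's inequality and the triangle inequality through $X[V]$ give
\[
\EE\,h(\nu^N_x,\nu^{N+1}_x)\le\EE\,h\big(X[U_N(x)],X[V_x]\big)\le Cm^d\Psi_t/n .
\]
Summing over $x$ and using \eqref{paths} proves \eqref{entb}.
\end{proof}

\section{DTSEP($G$) on tori and on Bollob\'as--Chung graphs}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Upper bound for $k$ particles.} We first reduce the entropy to $O(k)$. Let $b$ be the smallest block size in $\mathcal P_m$. Any admissible list $(k_B)$ of block counts has equilibrium probability
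\[
\binom nk^{-1}\prod_B\binom{|B|}{k_B}\ge\Big(\frac k{en}\Big)^k\Big(\frac bk\Big)^k .
\]
So $D_t^{(m)}\le Ck(j+1)$ when $m=2^j$. By \eqref{enta}, a run of $C(L/2^j)^2$ steps takes the entropy from $D$ to at most $D/2+Ck(j+1)$. Start from $D_0\le k\log n$ and make these runs for $j=\lfloor\log_2L\rfloor,\dots,1,0$. We obtain $D_{t_0}\le Ck$ at a time $t_0=O(L^2)$, which we take large enough for \eqref{smooth}.

Now fix $m$ so large that the coefficients of $D_t-D_{t+1}$ in both \eqref{enta} and \eqref{entb} are at most $1/(4\gamma)$. By \eqref{forms}, $m$ is a constant. Since $D_t\ge D_{t+1}$, we get
\begin{equation}\label{two}
D_{t+1}\le(1-4\gamma)D_t+4\gamma\min\big\{D_t^{(m)},\,C\Psi_t\big\}.
\end{equation}
To estimate $\Psi_t$, consider one colour and write $\eta^t(U)$, $v^t(U)$ for sums over $U$. By \eqref{negcor} and $|s|\le1+s^2$,
\[
\frac{\EE\big(\eta^t(U)-\rho|U|\big)^2}{|U|}\le\rho+\frac{\EE\big[v^t(U)+v^t(U)^2\big]}{|U|}\le\rho+\frac1{|U|}+2\,\EE\|v^t\|^2 .
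\]
For the sets in the definition of $\Psi_t$ we have $1/|U|\le C/n\le C\rho$. Since $h(\mu,\nu)\le\sum_i(\mu_i-\nu_i)^2/\nu_i$, it follows that
\begin{equation}\label{psi}
\Psi_t\le C\sum_{\text{colours}}\big(1+\rho^{-1}\EE\|v^t\|^2\big).
\end{equation}
The holes have centred profile $-v^t$ and density at least that of the particles. So \eqref{smooth} gives $\Psi_{t_0+t}\le C(1+k\lambda^{2t})$. By \eqref{two} and \eqref{rec},
\begin{equation}\label{final}
D_{t_0+t}\le C(1+k\lambda^{2t})\qquad\text{for }0\le t\le(\log n)/\gamma .
\end{equation}
At $t=\lceil(\log k)/(2\gamma)\rceil$ this is bounded. From then on, \eqref{enta} with $m=1$ gives $D_{s+1}\le(1-c\gamma)D_s$. Pinsker's inequality completes the upper bound.

\emph{Upper bound for the labelled process.} We reduce labels to boundedly many colours, as Lacoin did on the path \cite{lac1}. Start from the identity, so that $X^t=W_t^{-1}$ with $W_t=\sigma_t\cdots\sigma_1$. Let $\kappa$ assign to each vertex its block in $\mathcal P_m$, with $m$ as above. Knowing the contents of the blocks is the same as knowing $\kappa\circ W_t$. Since $W_t$ and $W_t^{-1}$ have the same law, $D^{(m)}_t$ equals the relative entropy at time $t$ of the process started from the colouring $\kappa$.

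That process has boundedly many colours and initial relative entropy $O(n)$. The derivation of \eqref{final} from \eqref{smooth}, \eqref{two} and \eqref{psi} applies to it and gives $D^{(m)}_{t_0+t}\le C(1+n\lambda^{2t})$. Now \eqref{two} and \eqref{rec}, applied to the labelled process, give
\[
D_{t_0+t}\le e^{-4\gamma t}\,n\log n+C(1+n\lambda^{2t}).
\]
This is bounded at $t=\lceil(\log n)/(2\gamma)\rceil$, and we finish as before.

\emph{Lower bound.} We use Wilson's eigenfunction statistic \cite{wilson}. Let $\phi$ be a real unit eigenvector for $\lambda$. Put $\beta=\rho/\|\phi\|_\infty$ and $u^0=\rho+\beta\phi$. This vector has entries in $[0,1]$ and sum $k$.

Round $u^0$ to a random configuration as in \cite{srin}: repeatedly take two fractional coordinates and transfer a mean-zero random amount between them, staying in $[0,1]$, so that one becomes an integer. Each coordinate is a martingale and each product of two distinct coordinates is a supermartingale. The resulting $\eta^0$ therefore has $k$ particles, mean $u^0$ and nonpositive pairwise covariances.

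From this initial law, $\langle\phi,\eta^t\rangle$ has mean $\beta\lambda^t$. Apply \eqref{negcor} to the positive and negative parts of $\phi$, and the first bound of \eqref{decay} to $\langle\phi,v^t\rangle$. For $t\le(\log n)/\gamma$ we obtain
\[
\Var\langle\phi,\eta^t\rangle\le2k\|\phi\|_\infty^2+o(1)\,\beta^2\lambda^{2t}.
\]
In equilibrium the mean is zero and the variance is at most $2k\|\phi\|_\infty^2$. By Lemma~\ref{current}, $k\|\phi\|_\infty^2/\beta^2\le C/k$. Chebyshev's inequality shows that the distance to equilibrium is at least
\[
1-\frac C{k\lambda^{2t}}-o(1).
\]
By convexity the same bound holds from some deterministic initial state. In this range of times $\lambda^{2t}\ge ce^{-2\gamma t}$, so the distance exceeds $\varepsilon$ for $0\le t\le(\log k)/(2\gamma)-C_\varepsilon/\gamma$. The labelled process projects onto the process with $\lfloor n/2\rfloor$ particles, which gives its lower bound.
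\end{proof}

The Bollob\'as--Chung graphs of \cite{men} are cycles with $l$ added matches. For $l\ge1$ their degrees are at most $l+2$. They contain an arc of length at least $n/(2l)$ with no matched vertex in its interior, so their diameter is at least $\lfloor n/(4l)\rfloor$. Thus Theorem~\ref{main} applies for each fixed $l$, uniformly in the positions of the matches.

On the cycle the answer is explicit. The restricted permutations are the matchings and the two rotations. In terms of Fibonacci and Lucas numbers,
\[
P_{x,x+1}=\frac{\mathrm F_{n-1}+1}{\mathrm L_n+2},\qquad\gamma=2P_{x,x+1}\Big(1-\cos\frac{2\pi}n\Big).
\]
Since $P_{x,x+1}$ tends exponentially fast to $(5-\sqrt5)/10$,
\[
\tmix(\varepsilon)=\frac{5+\sqrt5}{16\pi^2}\,n^2\log k+O_\varepsilon(n^2).
\]

We turn to the quantity measured in \cite{men}, namely $\chi^2_t=\rho^{-1}\|\theta^t-\rho\|^2$ with $\theta^t=(\eta^1+\dots+\eta^t)/t$. The usual computation of the asymptotic variance of a reversible chain determines its decay.

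\begin{proposition}\label{alpha}
Fix any connected graph, any $1\le k<n$ and any initial state. As $t\to\infty$,
\[
\EE\chi^2_t=\frac1t\,\frac{n-k}{n-1}\sum_{j=2}^n\frac{1+\lambda_j}{1-\lambda_j}+O(t^{-2}).
\]
\end{proposition}

\begin{proof}
Let $\phi_j$ be real orthonormal eigenvectors of $P$, and put $f_j(s)=\langle\phi_j,\eta^s\rangle$. Then
\[
\chi^2_t=\frac{n}{kt^2}\sum_{j\ge2}\Big(\sum_{s=1}^tf_j(s)\Big)^2,\qquad\EE[f_j(s)f_j(s+r)]=\lambda_j^r\,\EE f_j(s)^2 .
\]
The chain is finite, irreducible and aperiodic. So $\EE f_j(s)^2$ converges exponentially fast to its equilibrium value $k(n-k)/(n(n-1))$. Summing the geometric series in $r$ gives the result.
\end{proof}

The late-time exponent is therefore $\alpha=1$ on every graph. Two effects could produce the larger values reported in \cite{men}. First, the initial state contributes to the $t^{-2}$ term, which can dominate over a finite range of times. Second, the sequential sampler proposed there, Algorithm~S, is not uniform; this answers a question left open in that paper. The algorithm chooses $\sigma(1),\sigma(2),\dots$ uniformly among the allowed images still available. On the cycle it picks $\sigma(1)=2$ and $\sigma(2)=3$ with probability $1/6$, and the rotation is then forced. The uniform law gives this rotation probability $1/\per A=1/(\mathrm L_n+2)$, which is exponentially small.

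\section{Summary and outlook}

On even tori and on graphs of bounded degree and linear diameter, DTSEP($G$) mixes at time $(\log k)/(2\gamma)+O(1/\gamma)$. This holds for every number of particles and for the fully labelled process. On every connected graph, the mean $\chi^2$ distance of the empirical occupancies decays as $1/t$.

We have not proved cutoff on tori of odd side in dimension $d\ge2$, or on Bollob\'as--Chung graphs with a growing number of matches. Evenness is used only for the current bound \eqref{rp}, so a proof of such a bound without reflections would settle the odd tori. The shape of the cutoff profile and the asymmetric process on digraphs also remain open.

\end{document}
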